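\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\Char}{\mathcal{X}}

\begin{document}

\title[Equal-trace generating pairs]
{Classification of equal-trace generating pairs of $2$-bridge link groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

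\keywords{two bridge link; Heckoid group; generating pair; character variety.}
\subjclass[2010]{Primary 57M50, Secondary 57M25}

\begin{abstract}
We prove that if two elements of equal trace generate a hyperbolic $2$-bridge
link group, or an even Heckoid group of non-integral slope, then they are
parabolic. Thus Agol's classification of the parabolic generating pairs of
these groups is in fact a classification of all their equal-trace generating
pairs. As applications, we prove Reid's conjecture on conjugate generators for
all $2$-bridge knots, and we determine when there is an epimorphism between
the groups of two $2$-component $2$-bridge links, answering a question of
Aimi, Lee, Sakai and Sakuma.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In \cite[Theorem 4.3 and Corollary 4.1]{Adams}, Adams showed that two parabolic
transformations generating a hyperbolic $2$-bridge link group must be
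meridians, and that there are only finitely many such pairs up to equivalence.
Here we call two generating pairs of a group {\it equivalent} if one is
obtained from the other by reordering, inverting some of the members, and
conjugating simultaneously. We write $K(r)$ for the $2$-bridge link of slope
$r\in\QQ$ and $G(r)$ for its group, regarded as a Kleinian group when $K(r)$ is
hyperbolic. We write $G(r;n)$ for the Heckoid group of slope $r$ and index
$n\in\frac12\ZZ$, $n\ge\frac32$, which is called {\it even} when $n$ is an
integer. The following classification was announced by Agol \cite{Agol}, and a
proof was published by Aimi, Lee, Sakai and Sakuma \cite[Theorem 1.2]{ALSS}.

\begin{theorem}
\label{thm:ALSS}
{\rm (1)} Up to equivalence, a hyperbolic $2$-bridge link group has exactly two
parabolic generating pairs, the upper and the lower meridian pair.

{\rm (2)} Up to equivalence, a Heckoid group has exactly one parabolic
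generating pair.
\end{theorem}

Later, Sakai and Sakuma \cite{Sakai-Sakuma} wrote out Agol's proof that all
other non-commuting meridian pairs generate free groups, and extended this to
pairs of parabolic elements in hyperbolic $3$-manifold groups. Recently, Martin
and Schillewaert \cite{Martin-Schillewaert} classified the Kleinian groups
generated by two elliptic elements of even order. In all of these results,
loxodromic generators are excluded by hypothesis. Some hypothesis is needed in
Theorem \ref{thm:ALSS}, since a hyperbolic $2$-bridge knot group has infinitely
many Nielsen classes of generating pairs by Heusener and Weidmann
\cite{Heusener-Weidmann}. The purpose of this paper is to show that it is
enough to require the two generators to have the same trace, whatever its
value.

\begin{theorem}
\label{thm:main}
{\rm (1)} For a generating pair $\{\alpha,\beta\}$ of a hyperbolic $2$-bridge
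link group $G(r)$, the following conditions are equivalent.
\begin{enumerate}
\item[\rm (a)] $\tr^2\alpha=\tr^2\beta$.
\item[\rm (b)] Some automorphism of $G(r)$ interchanges $\alpha$ and $\beta$.
\item[\rm (c)] $\{\alpha,\beta\}$ is equivalent to the upper or the lower
meridian pair.
\end{enumerate}
In particular, $G(r)$ has exactly two generating pairs satisfying {\rm (a)}, up
to equivalence.

{\rm (2)} An even Heckoid group $G(r;n)$ with $r\notin\ZZ$ has exactly one
generating pair satisfying {\rm (a)}, up to equivalence, namely the parabolic
one.
\end{theorem}

The closest earlier result is due to Callahan \cite{Callahan}, who proved that
(a) forces parabolicity for the four arithmetic $2$-bridge links: the
figure-eight knot, the Whitehead link, $6^2_2$ and $6^2_3$. His proof relies on
the finiteness of the unit group of an imaginary quadratic field. His
motivation was {\it Reid's conjecture}, which says that two conjugate elements
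generating a knot group are peripheral, and he verified it for the figure-eight
knot and the trefoil. We obtain it for all $2$-bridge knots.

\begin{corollary}
\label{cor:Reid}
If two conjugate elements generate the group of a $2$-bridge knot, then they
are peripheral.
\end{corollary}

A second application concerns epimorphisms. Using a theorem of Boileau, Boyer,
Reid and Wang \cite{BBRW}, it was determined in \cite[Theorem 8.1]{ALSS} when
one $2$-bridge knot group surjects onto another, and it was asked there whether
the same criterion holds for links. We show that it does whenever the two links
have the same number of components (Theorem \ref{thm:epi}), and that this
restriction cannot be dropped (Remark \ref{rem:Whitehead}).

The hypothesis $r\notin\ZZ$ cannot be dropped from Theorem \ref{thm:main}(2)
either (Remark \ref{rem:Hecke}). We do not know whether that assertion holds
for Heckoid groups of non-integral slope which are not even.

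\medskip

Our strategy for Theorem \ref{thm:main}(1) is to compare $\tr\alpha$ with the
trace of a meridian $a$, not just at the holonomy, but on the whole curve of
representations in which the two upper meridians have the same trace. The ratio
$\tr\alpha/\tr a$ turns out to be a unit of the coordinate ring of this curve.
This is parallel to the use of units in \cite{Callahan}, but we do not need to
know the unit group. Instead, we show that all points of the curve at which
$\tr a$ is purely imaginary are real. This implies that the ratio cannot vanish
at an ideal point, and also that the curve is connected. So the ratio is
constant, and its value $1$ is read off at the trivial representation. Hence
$\alpha$ and $\beta$ are parabolic, and we can apply Theorem \ref{thm:ALSS}.

\medskip

The paper is arranged as follows. In Section \ref{sec:curve} we construct the
curve, and in Section \ref{sec:real} we study its real points and prove that it
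is connected. In Section \ref{sec:rigidity} we prove Theorem \ref{thm:main}(1)
and Corollary \ref{cor:Reid}. In Section \ref{sec:Heckoid} we prove Theorem
\ref{thm:main}(2), which is easier thanks to a theorem of Pride. Section
\ref{sec:epi} contains the application to epimorphisms.

\section{The upper presentation and a plane curve of representations}
\label{sec:curve}

Let $F(a,b)$ be the free group on $a$ and $b$. We freely use the following
classical facts (see \cite{Culler-Shalen, Goldman}). For a representation
$\rho:F(a,b)\to\SL(2,\CC)$, the trace of the image of a word is a polynomial
with integer coefficients, depending only on the word, in
$(\xi,\eta,\zeta)=(\tr\rho(a),\tr\rho(b),\tr\rho(ab))$, and every triple in
$\CC^3$ occurs. We have
\begin{equation}
\label{eq:commutator}
\tr\rho([a,b])-2=\xi^2+\eta^2+\zeta^2-\xi\eta\zeta-4,
\end{equation}
and this vanishes if and only if $\rho$ is reducible. An irreducible
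representation is determined up to conjugacy by its character.

Let $r=q/p\notin\ZZ$ be in lowest terms. There are isomorphisms
$G(r)\cong G(r+1)\cong G(-r)$ which respect the upper and lower meridian pairs.
So {\it in Sections \ref{sec:curve}--\ref{sec:Heckoid} we assume that $0<q<p$
and that $q$ is odd.} We do not yet assume that $K(r)$ is hyperbolic. Put
$\epsilon_\nu=(-1)^{\lfloor \nu q/p\rfloor}$, and let $\ell_\nu$ be $a$ for
even $\nu$ and $b$ for odd $\nu$. Then
\[
G(r)=\langle a,b\mid u_r\rangle,\qquad
u_r=\ell_0^{\epsilon_0}\ell_1^{\epsilon_1}\cdots\ell_{2p-1}^{\epsilon_{2p-1}},
\]
where $\{a,b\}$ is the upper meridian pair (see
\cite[Sections 3 and 4]{Lee-Sakuma1}). In terms of
$\hat u=\ell_1^{\epsilon_1}\cdots\ell_{p-1}^{\epsilon_{p-1}}$, we have
\begin{equation}
\label{eq:relator}
u_r=
\begin{cases}
a\hat u b^{-1}\hat u^{-1} & \text{if $p$ is odd, i.e., $K(r)$ is a knot,}\\
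a\hat u a^{-1}\hat u^{-1} & \text{if $p$ is even, i.e., $K(r)$ has two
components.}
\end{cases}
\end{equation}
Since $u_r$ has even length, we may call an element of $G(r)$ {\it even} or
{\it odd} according to the length of any word representing it.

Consider the quaternion units
\[
\qi=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\qj=\begin{pmatrix}0&i\\ i&0\end{pmatrix},\qquad
\qk=\qi\qj=\begin{pmatrix}i&0\\0&-i\end{pmatrix}.
\]
For $(t,x,y)\in\CC^3$ with $t^2+x^2+y^2=1$, define
$\rho=\rho_{t,x,y}:F(a,b)\to\SL(2,\CC)$ by
\[
\rho(a)=A:=t+x\qi+y\qj,\qquad \rho(b)=B:=t+x\qi-y\qj .
\]
Then
\begin{equation}
\label{eq:traces}
\tr A=\tr B=2t,\qquad \tr AB=2-4x^2,\qquad \tr[A,B]-2=-16x^2y^2 .
\end{equation}
Throughout the paper we put $s:=x^2+y^2$, so that $t^2=1-s$.

\begin{lemma}
\label{lem:parity}
For each word $\gamma$ in $a$ and $b$, there is a polynomial
$P_\gamma\in\ZZ[x,y]$ such that $\tr\rho_{t,x,y}(\gamma)$ equals $2P_\gamma$ if
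$\gamma$ has even length, and $2tP_\gamma$ if $\gamma$ has odd length.
\end{lemma}

\begin{proof}
Note that $A^{-1}=t-x\qi-y\qj$ and $B^{-1}=t-x\qi+y\qj$. So half the trace of a
word of length $m$ is given by a homogeneous polynomial of degree $m$ in
$\ZZ[t,x,y]$. Conjugation by $\qk$ shows that this polynomial is invariant
under $(x,y)\mapsto(-x,-y)$. Hence all exponents of $t$ in it have the parity
of $m$. Now substitute $t^2=1-s$.
\end{proof}

The polynomial $\Phi$ in the next lemma is a form of the familiar Riley
polynomial, with the reducible characters included (cf.\ \cite{Chesebro}).

\begin{lemma}
\label{lem:W}
Put $S_\nu=\qi$ if $\epsilon_{\nu+1}=\epsilon_\nu$ and $S_\nu=\qj$ otherwise,
and let $W=AS_0AS_1\cdots AS_{p-1}$.
\begin{enumerate}
\item[\rm (1)] $\rho_{t,x,y}(u_r)=-W^2$.
\item[\rm (2)] $\tr W=2\Phi(x,y)$ for a polynomial $\Phi\in\ZZ[x,y]$ of degree
$p$, whose homogeneous part of top degree is $\pm2^{p-1}x^{p-q}y^q$.
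\end{enumerate}
\end{lemma}

\begin{proof}
(1) Conjugation by $\qi$ interchanges $A$ and $B$, conjugation by $\qj$
interchanges $A$ and $B^{-1}$, and these two conjugations commute. Hence
$g_\nu:=S_0\cdots S_{\nu-1}$ satisfies
$g_\nu Ag_\nu^{-1}=\rho(\ell_\nu^{\epsilon_\nu})$, by induction. Since
$S_{\nu+p}=S_\nu$, we obtain $\rho(u_r)=W^2g_p^{-2}$. Exactly $q$ of
$S_0,\dots,S_{p-1}$ are equal to $\qj$, so $g_p=\pm\qi^{p-q}\qj^q$ is $\pm\qj$
or $\pm\qk$. Thus $g_p^2=-1$.

(2) Regard $t,x,y$ as independent variables. Then $\frac12\tr W$ is a
homogeneous polynomial of degree $p$ with integer coefficients. It is even in
$t$, because conjugating $AS_\nu$ by $\qk$ has the effect of replacing $t$ with
$-t$. The substitution $t^2=1-s$ gives $\Phi$, and the substitution $t^2=-s$
gives its homogeneous part of degree $p$. When $t^2=-s$ we have $\det A=0$, and
so $AMA=\tr(AM)A$ for every matrix $M$. In that case
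$\tr W=\prod_\nu\tr(AS_\nu)=(-2x)^{p-q}(-2y)^q$.
\end{proof}

It follows that
\begin{equation}
\label{eq:u}
\tr\rho_{t,x,y}(u_r)=2-4\Phi(x,y)^2,
\end{equation}
and that $\rho_{t,x,y}(u_r)=1$ if and only if $\Phi(x,y)=0$. We define
\[
C:=\{(x,y)\in\CC^2\mid \Phi(x,y)=0\},\qquad
\Rep:=\{\rho_{t,x,y}\mid (x,y)\in C,\ t^2=1-s\},
\]
and regard the members of $\Rep$ as representations of $G(r)$.

\begin{lemma}
\label{lem:curve}
\begin{enumerate}
\item[\rm (1)] Every representation $\sigma:G(r)\to\SL(2,\CC)$ with
$\tr\sigma(a)=\tr\sigma(b)=2t$ has the same character as some
$\rho_{t,x,y}\in\Rep$.
\item[\rm (2)] $C$ is invariant under $x\mapsto-x$ and under $y\mapsto-y$.
\item[\rm (3)] $C$ contains the line $y=0$. If $p$ is even, it also contains
the line $x=0$. If $p$ is odd, it contains no point with $x=0$ and
$s\in[1,\infty)$.
\item[\rm (4)] The map $(\Phi,s):\CC^2\to\CC^2$ is proper and open.
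\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $x$ and $y$ with $2-4x^2=\tr\sigma(ab)$ and $t^2+x^2+y^2=1$. Then
$\sigma$ and $\rho_{t,x,y}$ have the same character on $F(a,b)$, so
$\Phi(x,y)=0$ by \eqref{eq:u}.

(2) By \eqref{eq:traces}, these sign changes do not affect the character of
$\rho_{t,x,y}$. Now use \eqref{eq:u}.

(3) We have $B=A$ if $y=0$, and $B=A^{-1}$ if $x=0$. By \eqref{eq:relator}, the
relator is then sent to $1$, except when $x=0$ and $p$ is odd. In that case it
is sent to $A^2$, whose trace $2-4s$ is not $2$ for $s\ge1$.

(4) The top degree parts of $\Phi$ and $s$ have no common zero except the
origin. So the map is proper, hence finite, and hence open.
\end{proof}

\section{Real points and connectedness of the curve}
\label{sec:real}

When $x$ and $y$ are real and $s>1$, the matrices $A$ and $B$ act on a
hyperbolic plane as glide reflections with crossing axes. The next proposition
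shows that every point of $C$ with $s\in(1,\infty)$ is of this kind. It is an
analogue of the Lee--Yang circle theorem, and we prove it by the transfer
matrix argument familiar from the theory of periodic orthogonal polynomials on
the unit circle (cf.\ \cite[Chapter 11]{Simon}).

\begin{proposition}
\label{prop:real}
Fix a real number $R\ge1$, and put $f(\theta)=\Phi(R\cos\theta,R\sin\theta)$
for $\theta\in\CC/2\pi\ZZ$.
\begin{enumerate}
\item[\rm (1)] $f$ has exactly $2p$ zeros, and they are real and simple.
\item[\rm (2)] Every critical value of $f$ has absolute value at least $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $t\in i\RR$ with $t^2=1-R^2$. Put $A_0=t+R\qi$ and
\[
D(\theta)=\cos\theta+\qk\sin\theta=
\begin{pmatrix}e^{i\theta}&0\\0&e^{-i\theta}\end{pmatrix}.
\]
At $(x,y)=(R\cos\theta,R\sin\theta)$ we have $A=D(\theta/2)A_0D(-\theta/2)$.
Since $S_\nu$ anticommutes with $\qk$, we have
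$D(-\theta/2)S_\nu D(\theta/2)=S_\nu D(\theta)$. Therefore
\[
2f(\theta)=\tr\bigl(A_0S_0D(\theta)\,A_0S_1D(\theta)\cdots
A_0S_{p-1}D(\theta)\bigr).
\]
Both of the matrices
\[
A_0\qi=\begin{pmatrix}-R&t\\-t&-R\end{pmatrix},\qquad
A_0\qj=\begin{pmatrix}iR&it\\ it&-iR\end{pmatrix}
\]
belong to $\SU(1,1)$, and so they preserve each of the two closed discs in the
Riemann sphere bounded by the unit circle. If $\theta$ is not real, then
$D(\theta)$ maps one of these discs into its interior, and hence so does the
above product. The product then has an attracting fixed point, so its trace is
not in $[-2,2]$. We have shown that
\begin{equation}
\label{eq:real}
f(\theta)\in[-1,1]\quad\Longrightarrow\quad\theta\text{ is real}.
\end{equation}
It follows that no $c\in(-1,1)$ is a critical value. Indeed, near a critical
point with value $c$, the set $f^{-1}((-1,1))$ would contain two arcs crossing
transversely, contrary to \eqref{eq:real}.

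By Lemma \ref{lem:W}(2), $f$ is a Laurent polynomial in $e^{i\theta}$ whose
extreme terms have degrees exactly $\pm p$. So each of $f$ and $f'$ has $2p$
zeros, counted with multiplicity. This proves (1). Since $f$ is real on
$\RR/2\pi\ZZ$, Rolle's theorem now gives $2p$ distinct real zeros of $f'$. So
all critical points, and hence all critical values, are real. This proves (2).
\end{proof}

By Proposition \ref{prop:real}(1) and the implicit function theorem, the set
$C\cap s^{-1}([1,\infty))$ is a disjoint union of $2p$ arcs in $\RR^2$, each of
which is mapped homeomorphically onto $[1,\infty)$ by $s$. We call these arcs
the {\it rays} of $C$, and parametrise them by $s$.

\begin{lemma}
\label{lem:rays}
\begin{enumerate}
\item[\rm (1)] A polynomial which vanishes on all rays vanishes on $C$.
\item[\rm (2)] On each ray, $xy$ vanishes either identically or nowhere.
\item[\rm (3)] The functions on $[1,\infty)$ obtained by restricting $x^2$ to
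two rays are either identical or nowhere equal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:curve}(4), $s$ is proper on each irreducible component of
$C$, and so maps it onto $\CC$. Thus each component contains infinitely many
points of the rays.

(2) By Lemma \ref{lem:curve}(3), a coordinate axis which meets a ray is
contained in $C$. Its points with $s\in[1,\infty)$ then form two rays, and
distinct rays are disjoint.

(3) The sign changes in Lemma \ref{lem:curve}(2) permute the rays. If the two
functions agree somewhere, then a sign change carries a point of the first ray
into the second, and hence carries the first ray onto the second.
\end{proof}

We now show that $C$, which is in general reducible, is connected. To do so we
compare it with the nearby level curves of $\Phi$, by the standard discriminant
test for the absence of critical values at infinity. We use Bertini's theorem
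in the following form (see \cite{Stein}): if a non-constant $\Phi\in\CC[x,y]$
is not of the form $g(H(x,y))$ for polynomials $g$ and $H$ with $\deg g\ge2$,
then $\Phi-c$ is irreducible for all but finitely many $c\in\CC$.

\begin{proposition}
\label{prop:connected}
The affine curve $C$ is connected.
\end{proposition}

\begin{proof}
Put $C_c=\Phi^{-1}(c)$. Since $\gcd(p-q,q)=1$, the top degree part of $\Phi$ is
not a proper power, and so Bertini's theorem applies. Thus $C_c$ is
irreducible, and hence connected, for all sufficiently small $c\ne0$.

On the set $s\neq0$ we use the coordinates $w=x+iy\ne0$ and $s$, so that
$x=(w+s/w)/2$ and $y=(w-s/w)/2i$. By Lemma \ref{lem:W}(2), $w^p(\Phi-c)$ is a
polynomial in $w,s,c$. As a polynomial in $w$ it has degree $2p$, its leading
coefficient is a non-zero constant, and its constant term is a non-zero
constant times $s^p$. Let
\[
\Delta(s,c)=\sum_{m=0}^N\Delta_m(s)c^m\in\CC[s,c]
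\]
be its discriminant with respect to $w$. For a real number $s\ge1$, the zeros
of $\Delta(s,\cdot)$ are the critical values of the function $f$ of Proposition
\ref{prop:real} with $R=\sqrt s$. Hence $\Delta_0(s)\ne0$, and
$\Delta(s,c)/\Delta_0(s)$ is a product of at most $N$ factors $1-c/c_\nu$ with
$|c_\nu|\ge1$. So $|\Delta_m(s)|\le2^N|\Delta_0(s)|$ for all real $s\ge1$, and
therefore
\[
\deg\Delta_m\le\deg\Delta_0\qquad(0\le m\le N).
\]
Consequently there are $T,\delta>0$ such that $\Delta(s,c)\ne0$ for all complex
$s$ and $c$ with $|s|\ge T$ and $|c|<\delta$.

For $|c|<\delta$, the function $s$ is thus a covering map from
$C_c\cap\{|s|\ge T\}$ onto $\{s\in\CC\mid |s|\ge T\}$. By lifting the radial
deformation retraction onto the circle $|s|=T$, we see that $C_c$ deformation
retracts onto the compact set $L_c:=C_c\cap\{|s|\le T\}$. So $L_c$ is connected
for small $c\ne0$, and it suffices to show that $L_0$ is connected.

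If it is not, then $L_0$ is covered by disjoint open sets $U_1,U_2\subset\CC^2$
both of which meet it. For small $c$, the set $L_c$ is contained in
$U_1\cup U_2$ because $(\Phi,s)$ is proper, and it meets both $U_1$ and $U_2$
because $(\Phi,s)$ is open. This is a contradiction.
\end{proof}

\section{Equal-trace generating pairs of $2$-bridge link groups}
\label{sec:rigidity}

The following proposition is the key to the proof of Theorem \ref{thm:main}(1).

\begin{proposition}
\label{prop:rigidity}
Let $\{\alpha,\beta\}$ be a generating pair of $G(r)$ consisting of odd
elements, such that $\tr\rho(\alpha)=\tr\rho(\beta)$ for all $\rho\in\Rep$.
Then $\tr\rho(\alpha)=\tr\rho(a)$ for all $\rho\in\Rep$.
\end{proposition}

\begin{proof}
Represent $\alpha$ and $\beta$ by words, and let $E$ be the restriction of
$P_\alpha$ to $C$. For $\rho=\rho_{t,x,y}\in\Rep$, put
\[
\xi=\tr\rho(\alpha)=\tr\rho(\beta)=2tE,\qquad
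\zeta=\tr\rho(\alpha\beta)=2P_{\alpha\beta}.
\]
Then $E$, $\zeta$ and $\xi^2=4(1-s)E^2$ are polynomial functions on $C$ which
are real on the rays. We have to show that $E=1$.

\smallskip
Step 1. {\it $E$ has no zero on $C$.}
Write $a$ as a word in $\alpha$ and $\beta$. This word has odd length, so its
trace polynomial changes sign when the first two variables both change sign.
Setting these two variables equal, we obtain a polynomial $Q$ such that
\begin{equation}
\label{eq:unit}
2t=\xi\,Q(\xi^2,\zeta)\qquad\text{on }\Rep.
\end{equation}
Hence $E\cdot Q(\xi^2,\zeta)=1$ outside the finite set $C\cap\{s=1\}$, and so
on all of $C$.

\smallskip
Step 2. {\it On every ray we have $\xi^2-2\le\zeta\le2$.}
By \eqref{eq:commutator},
\[
\kappa:=\tr\rho([\alpha,\beta])-2=(\zeta-2)(\zeta+2-\xi^2).
\]
Since $\alpha$ and $\beta$ generate $G(r)$, the function $\kappa$ vanishes
exactly where $\rho$ is reducible, that is, where $xy=0$. By Lemma
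\ref{lem:rays}(2), on a given ray $\kappa$ vanishes identically or nowhere. At
the initial point of the ray, $t=0$ and $x,y$ are real, so $\rho$ takes values
in $\SU(2)$ and $\kappa\le0$. Hence $\kappa\le0$ on the whole ray. As
$\xi^2\le0$ there, the claim follows.

\smallskip
Step 3. {\it $E$ has no zero at infinity.}
Let $\bar C$ be the disjoint union of the smooth projective models of the
irreducible components of $C$. Suppose that the meromorphic function $E$
vanishes at a point $v\in\bar C$. By Step 1, $v$ is a point at infinity. So $s$
has a pole at $v$ by Lemma \ref{lem:curve}(4), and there is a local coordinate
$z$ centred at $v$ with $s=z^{-m}$ for some $m\ge1$. Write
$E=\lambda z^k+O(z^{k+1})$ with $\lambda\ne0$ and $k\ge1$.

Near $v$, the function $s$ takes values in $[1,\infty)$ on the segments
$\arg z=0$ and $\arg z=2\pi/m$. So these segments are mapped into rays, and $E$
is real on them. Thus $\lambda$ and $\lambda e^{2\pi ik/m}$ are both real, and
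$m$ divides $2k$. In particular $2k\ge m$, which means that
$\xi^2=4(1-s)E^2$ is bounded near $v$. By Step 2, $\zeta$ also stays bounded as
we approach $v$ along the segment $\arg z=0$. Then so does $t$, by
\eqref{eq:unit}. This is impossible, because $t^2=1-s$.

\smallskip
Step 4. By Steps 1 and 3, $1/E$ is holomorphic on $\bar C$. So $E$ is constant
on each irreducible component of $C$, and hence on $C$ by Proposition
\ref{prop:connected}. The trivial representation $\rho_{1,0,0}$ belongs to
$\Rep$, and it gives $E(0,0)=1$.
\end{proof}

The next proposition allows us to verify the hypothesis on traces.

\begin{proposition}
\label{prop:symmetric}
Let $\{\alpha,\beta\}$ be a generating pair of $G(r)$ consisting of odd
elements. Suppose that $\alpha$ and $\beta$ are interchanged by an automorphism
$\psi$ of $G(r)$ such that each of $\psi(a)$ and $\psi(b)$ is conjugate to one
of $a^{\pm1}$, $b^{\pm1}$. Then $\tr\rho(\alpha)=\tr\rho(\beta)$ for all
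$\rho\in\Rep$.
\end{proposition}

\begin{proof}
It suffices to show that $\rho\psi$ has the same character as $\rho$ for each
$\rho=\rho_{t,x,y}\in\Rep$. By assumption
$\tr\rho\psi(a)=\tr\rho\psi(b)=2t$. Since $\psi(ab)$ is even, we can write
$\tr\rho\psi(ab)=2-4H(x,y)$ for a polynomial $H$. So we have to show that
$H=x^2$ on $C$. By Lemma \ref{lem:rays}(1), it is enough to do this on each
ray.

Fix a ray and a point $(x,y)$ on it. By Lemma \ref{lem:curve}(1), applied to
$\rho\psi$, the number $H(x,y)$ is the value of $x^2$ at some point of $C$ with
the same value of $s$. This point again lies on a ray. Thus, as a continuous
function of $s\in[1,\infty)$, the restriction of $H$ to our ray agrees at each
$s$ with one of the finitely many functions in Lemma \ref{lem:rays}(3). By that
lemma and the connectedness of $[1,\infty)$, it is equal to one of them, and
this one is determined by its value at $s=1$.

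At $s=1$ we have $t=0$, and so $\tr\rho(\alpha)=\tr\rho(\beta)=0$ by Lemma
\ref{lem:parity}. There $\rho$ and $\rho\psi$ have the same traces on $\alpha$,
$\beta$ and $\alpha\beta$, and hence the same character. So $H=x^2$ at the
initial point, and therefore on the whole ray.
\end{proof}

We also need a well-known fact.

\begin{lemma}
\label{lem:swap}
If $\alpha$ and $\beta$ generate a non-elementary Kleinian group $\Gamma$ and
$\tr^2\alpha=\tr^2\beta$, then conjugation by some element of $\PSL(2,\CC)$ is
an automorphism of $\Gamma$ interchanging $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
Choose lifts $\tilde\alpha,\tilde\beta\in\SL(2,\CC)$ with the same trace. The
ordered pairs $(\tilde\alpha,\tilde\beta)$ and $(\tilde\beta,\tilde\alpha)$ are
irreducible and have the same character. So they are conjugate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Clearly (c) implies (a), and (a) implies (b) by Lemma \ref{lem:swap}. Suppose
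that an automorphism $\psi$ interchanges $\alpha$ and $\beta$. The parabolic
elements of $G(r)$ are the non-trivial elements with non-cyclic centraliser, so
$\{\psi(a),\psi(b)\}$ is a parabolic generating pair. By Theorem
\ref{thm:ALSS}(1) it consists of meridians. Thus each of its members is
conjugate to one of $a^{\pm1}$, $b^{\pm1}$.

We check that $\alpha$ and $\beta$ are odd, by looking at $H_1(G(r);\ZZ_2)$. If
$K(r)$ is a knot, this group is $\ZZ_2$ and $\psi$ acts trivially on it, so
$[\alpha]=[\beta]$ is the generator. If $K(r)$ has two components, then
$\{[a],[b]\}$ and $\{[\alpha],[\beta]\}$ are bases of
$H_1(G(r);\ZZ_2)\cong(\ZZ_2)^2$. The only non-zero class fixed by $\psi$ is
$[\alpha]+[\beta]$, and $\psi$ fixes $[a]+[b]$. So these two classes are equal,
and $\{[\alpha],[\beta]\}=\{[a],[b]\}$.

By Propositions \ref{prop:symmetric} and \ref{prop:rigidity}, we now have
$\tr\rho(\alpha)=\tr\rho(\beta)=\tr\rho(a)$ for all $\rho\in\Rep$. The
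inclusion $G(r)<\PSL(2,\CC)$ lifts to a representation $\sigma$ into
$\SL(2,\CC)$ by \cite[Proposition 3.1.1]{Culler-Shalen}. After multiplying
$\sigma$ by a homomorphism $G(r)\to\{\pm1\}$, we may assume
$\tr\sigma(a)=\tr\sigma(b)=2$. (For a knot, $a$ and $b$ are conjugate; for a
$2$-component link, their signs can be changed independently.) By Lemma
\ref{lem:curve}(1), we get $\tr\sigma(\alpha)=\tr\sigma(\beta)=2$. Neither
$\alpha$ nor $\beta$ is trivial, so both are parabolic, and (c) follows from
Theorem \ref{thm:ALSS}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Reid}]
The hyperbolic case is contained in Theorem \ref{thm:main}(1), and there is
nothing to prove for the trivial knot. It remains to treat the torus knot
$K(1/p)$ with $p\ge3$ odd. Conjugate generators $\alpha,\beta$ of $G(1/p)$ are
odd, so Proposition \ref{prop:rigidity} applies to them. The quotient of
$G(1/p)$ by its centre $Z$ is the Fuchsian $(2,p,\infty)$ triangle group, in
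which the image of $a$ generates the unique maximal parabolic subgroup up to
conjugacy. Since $H^2(G(1/p);\ZZ_2)=0$, this Fuchsian representation lifts to a
representation $\sigma$ into $\SL(2,\CC)$, and we may assume
$\tr\sigma(a)=\tr\sigma(b)=2$. By Lemma \ref{lem:curve}(1),
$\tr\sigma(\alpha)=\tr\sigma(\beta)=2$. Hence each of $\alpha$ and $\beta$ is
conjugate into the peripheral subgroup $\langle a\rangle Z$.
\end{proof}

\section{Equal-trace generating pairs of even Heckoid groups}
\label{sec:Heckoid}

For an integer $n\ge2$, we have $G(r;n)=\langle a,b\mid u_r^n\rangle$, where
$\{a,b\}$ is the parabolic generating pair (see \cite{Lee-Sakuma2}). As for
link groups, the normalisation of $r\notin\ZZ$ made in Section \ref{sec:curve}
loses no generality. We use the following two theorems.

\begin{enumerate}
\item[(A)] (Pride \cite{Pride}) {\it If $n\ge2$ and $u\in F(a,b)$ is neither a
proper power nor a member of a basis, then every generating pair of
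$\langle a,b\mid u^n\rangle$ is the image of a basis of $F(a,b)$.}
\item[(B)] (Nielsen, see \cite[Section I.4]{Lyndon-Schupp}) {\it Two ordered
bases of $F(a,b)$ with the same image in $\ZZ^2$ are simultaneously conjugate.
Two members of bases with the same image in $\ZZ^2$ are conjugate.}
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $\{\alpha,\beta\}$ be a generating pair of $G(r;n)$ with
$\tr^2\alpha=\tr^2\beta$, and let $\psi$ be the automorphism given by Lemma
\ref{lem:swap}. Since $G(r)$ is torsion free and not cyclic, (A) applies to
$u_r$. So $\{\alpha,\beta\}$ lifts to a basis of $F(a,b)$.

\smallskip
Case 1. $p$ is even. Then $H_1(G(r;n))=\ZZ^2$ has the bases $\{[a],[b]\}$ and
$\{[\alpha],[\beta]\}$. As $\psi$ preserves parabolicity, Theorem
\ref{thm:ALSS}(2) shows that $\psi_*$ permutes the four classes $\pm[a]$,
$\pm[b]$. Since $\psi_*$ interchanges $[\alpha]$ and $[\beta]$, it is an
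involution which is non-trivial modulo $2$. So its eigenspaces are spanned by
$[a]+[b]$ and $[a]-[b]$. They are also spanned by the primitive vectors
$[\alpha]+[\beta]$ and $[\alpha]-[\beta]$. Hence $[\alpha]$ and $[\beta]$ agree
with $[a]$ and $[b]$ up to order and signs, and $\{\alpha,\beta\}$ is
equivalent to $\{a,b\}$ by (B).

\smallskip
Case 2. $p$ is odd. Then the total exponent sum identifies $H_1(G(r;n))$ modulo
torsion with $\ZZ$, on which $\psi$ acts by $\pm1$. So we may assume, after
inverting $\alpha$ or $\beta$ if necessary, that both have exponent sum $1$.
Put $d=ab^{-1}$. The lifted basis then has image $\{[b]+j[d],[b]+(j+1)[d]\}$ in
$\ZZ^2$ for some integer $j$. By (B), we may assume
$\{\alpha,\beta\}=\{d^jb,d^{j+1}b\}$, and we have to show that $j=0$.

Lift $a$ and $b$ to matrices of trace $2$, put $\tau_m=\tr(d^mb)$, and let
$\mu^{\pm1}$ be the eigenvalues of $d$. Then $\tau_0=\tau_1=2$ and
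$\tau_{m+1}=(\mu+\mu^{-1})\tau_m-\tau_{m-1}$, and our hypothesis says that
$\tau_{j+1}^2=\tau_j^2$. We have $\mu\ne1$, for otherwise $\tr(ab)=2$ and the
group would be reducible by \eqref{eq:commutator}. If $\mu=-1$, then
$\tau_m=(-1)^m(2-4m)$, and so $j=0$. Otherwise
\[
\tau_m=\frac{2(\mu^m+\mu^{1-m})}{1+\mu},\qquad
\tau_{j+1}^2-\tau_j^2=\frac{4(\mu-1)}{\mu+1}\,(\mu^{2j}-\mu^{-2j}).
\]
If $j\ne0$, then $\mu$ is a root of unity, and $d$ has finite order in
$G(r;n)$. This is impossible, because $d$ maps to a non-trivial element of the
torsion free group $G(r)$.
\end{proof}

\begin{remark}
\label{rem:Hecke}
The assertion fails in general for the Fuchsian groups $G(0;n)$ (cf.\
\cite[Section 5]{Callahan}). Put $m=2n$, and write the $(2,m,\infty)$ triangle
group as $\langle g,h\mid g^2,h^m\rangle$ with $gh$ parabolic. Then
$G(0;n)=\langle gh,hg\rangle=\langle gh,h^2\rangle$. For $j$ coprime to $m$,
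this group is also generated by $gh^j$ and $h^jg$, which have the same trace.
If $j\not\equiv\pm1\pmod m$, then $gh^j$ is not conjugate to a power of $gh$,
and so it is not parabolic.
\end{remark}

\section{Application to epimorphisms between $2$-bridge link groups}
\label{sec:epi}

Let $\hat\Gamma_r$ be the group generated by the reflections in those edges of
the Farey tessellation which have $\infty$ or $r$ as an endpoint. We call an
epimorphism $G(\tilde r)\to G(r)$ {\it upper-meridian-pair-preserving} if it
sends the upper meridian pair to a pair equivalent to the upper meridian pair.
In the following theorem, the if part is due to Ohtsuki, Riley and Sakuma
\cite{ORS}, and the only if part to Lee and Sakuma
\cite[Main Theorem 2.4]{Lee-Sakuma1}.

\begin{enumerate}
\item[(C)] {\it An upper-meridian-pair-preserving epimorphism
$G(\tilde r)\to G(r)$ exists if and only if $\tilde r$ or $\tilde r+1$ lies in
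$\hat\Gamma_r\{r,\infty\}$.}
\end{enumerate}

For $r=q/p$, put $r'=q'/p$, where $qq'\equiv1\pmod p$. Recall that there is an
isomorphism $G(r)\cong G(r')$ taking the lower meridian pair to the upper one.

\begin{theorem}
\label{thm:epi}
Let $\tilde r,r\in\QQ$, and suppose that $K(\tilde r)$ and $K(r)$ have the same
number of components.
\begin{enumerate}
\item[\rm (1)] If $K(r)$ is hyperbolic, then every epimorphism
$G(\tilde r)\to G(r)$ sends the upper meridian pair to the upper or the lower
meridian pair, up to equivalence.
\item[\rm (2)] An epimorphism $G(\tilde r)\to G(r)$ exists if and only if
$\tilde r$ or $\tilde r+1$ lies in
$\hat\Gamma_r\{r,\infty\}\cup\hat\Gamma_{r'}\{r',\infty\}$.
\end{enumerate}
\end{theorem}

For knots this is \cite[Theorem 8.1]{ALSS} and its proof. For hyperbolic links,
(1) was known for the epimorphisms induced by maps of non-zero degree
\cite[Remark 8.2(2)]{ALSS}. We remove this assumption by verifying condition
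(b) of Theorem \ref{thm:main}.

Let $\Char(r)\subset\CC^3$ be the $\SL(2,\CC)$-character variety of $G(r)$, in
the coordinates $(\xi,\eta,\zeta)=(\tr a,\tr b,\tr ab)$. The group $G(r)$ has
an automorphism $\iota$ interchanging $a$ and $b$ (see
\cite[Section 3]{Lee-Sakuma1}). So $\Char(r)$ is invariant under
$\iota^*(\xi,\eta,\zeta)=(\eta,\xi,\zeta)$. The proof of the next lemma uses
the specialisation to $\xi=\eta=0$, as in Le and Tran \cite{Le-Tran}.

\begin{lemma}
\label{lem:components}
If $K(r)$ has two components, then $\dim\Char(r)\le2$, and every irreducible
algebraic surface $V\subset\Char(r)$ satisfies $\iota^*V=V$.
\end{lemma}

\begin{proof}
We may assume $0<q<p$. Write $p=2k$. By \eqref{eq:relator}, the trace
polynomial
\[
\Psi(\xi,\eta,\zeta)=\tr(a\hat ua^{-1}b)-\tr(\hat ub)
\]
vanishes on $\Char(r)$. To find its degree in $\zeta$, take
\[
a=\begin{pmatrix}\lambda&1\\0&\lambda^{-1}\end{pmatrix},\qquad
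b=\begin{pmatrix}\mu&0\\ z&\mu^{-1}\end{pmatrix},\qquad
\zeta=z+\lambda\mu+(\lambda\mu)^{-1}.
\]
The trace of a word has degree in $z$ at most the number of its letters
$b^{\pm1}$, and so, by symmetry, also at most the number of its letters
$a^{\pm1}$. Thus $\tr(\hat ub)$ has degree at most $k-1$. The word
$a\hat ua^{-1}b$ is a product of $k+1$ blocks $a^{\pm1}b^{\pm1}$. In each
block, the coefficient of $z$ is a matrix with upper left entry $\pm1$ and zero
second column. Hence $\Psi$ has degree $k+1$ in $\zeta$, with leading
coefficient $\pm1$. In particular $\dim\Char(r)\le2$.

When $\xi=\eta=0$, we have $a^{-1}=-a$ and $b^{-1}=-b$, and so
\[
\Psi(0,0,2\cos\theta)=\pm\bigl(\tr((ab)^{k+1})-\tr((ab)^{k-1})\bigr)
=\mp4\sin k\theta\sin\theta .
\]
Thus $\Psi(0,0,\zeta)$ has the $k+1$ distinct roots $2\cos(j\pi/k)$,
$0\le j\le k$, and hence no multiple root.

Now $V$ is the zero set of an irreducible factor $\Psi_1$ of $\Psi$, which we
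may take to be monic of positive degree in $\zeta$. Since
$\iota^*V\subset\Char(r)$, the polynomial $\Psi_1(\eta,\xi,\zeta)$ also divides
$\Psi$. If $\iota^*V\ne V$, then $\Psi_1(0,0,\zeta)^2$ divides
$\Psi(0,0,\zeta)$, a contradiction.
\end{proof}

Suppose that $K(r)$ has two components and that $p=2k\ge4$. We define
$\pi:G(r)\to\PSL(2,\CC)$ as follows. If $K(r)$ is hyperbolic, $\pi$ is the
inclusion. Otherwise $q\equiv\pm1\pmod p$, and we identify $G(r)$, respecting
upper meridian pairs, with
\[
G(1/p)=\langle a,b\mid (ab)^k=(ba)^k\rangle .
\]
The element $(ab)^k$ is central, and we let $\pi$ be the projection onto the
Fuchsian group $G(0;k)=\langle a,b\mid(ab)^k\rangle\cong\ZZ*\ZZ_k$.

\begin{lemma}
\label{lem:kernel}
If $K(\tilde r)$ also has two components and $\varphi:G(\tilde r)\to G(r)$ is
an epimorphism, then $\ker(\pi\varphi)$ is invariant under the automorphism
$\iota$ of $G(\tilde r)$.
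\end{lemma}

\begin{proof}
We first note that $\pi$ has a lift $\sigma$ to $\SL(2,\CC)$ whose character
lies on an irreducible surface $V\subset\Char(r)$, such that every
representation with character in $V$ sends $\ker\pi$ into $\{\pm1\}$. In the
hyperbolic case $\ker\pi$ is trivial, and a component of $\Char(r)$ through a
lift of the holonomy has dimension at least the number of cusps, by Thurston's
theorem \cite[Proposition 3.2.1]{Culler-Shalen}. In the other case, choose any
lifts of $\pi(a)$ and $\pi(b)$. Their product has trace $2\cos(j\pi/k)$ with
$0<j<k$, and we take $V$ to be the plane $\zeta=2\cos(j\pi/k)$, on which
$(ab)^k=\pm1$.

Since $\varphi$ is onto, $\varphi^*:\Char(r)\to\Char(\tilde r)$ is a closed
embedding. By Lemma \ref{lem:components}, the surface $\varphi^*V$ is invariant
under $\iota^*$. So $\sigma\varphi\iota$ has the same character as
$\sigma'\varphi$ for some representation $\sigma'$ with character in $V$. Being
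irreducible, $\sigma\varphi\iota$ is conjugate to $\sigma'\varphi$. If
$\gamma\in\ker(\pi\varphi)$, then $\sigma'\varphi(\gamma)=\pm1$. Hence
$\sigma\varphi\iota(\gamma)=\pm1$, that is,
$\iota(\gamma)\in\ker(\pi\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:epi}]
We may assume that both links have two components.

(1) Let $\varphi$ be an epimorphism. By Lemma \ref{lem:kernel}, $\iota$
descends to an automorphism of $G(r)$ interchanging the generators $\varphi(a)$
and $\varphi(b)$. Now apply Theorem \ref{thm:main}(1).

(2) By (C) and the isomorphism $G(r)\cong G(r')$, it suffices to show that if
there is an epimorphism $\varphi:G(\tilde r)\to G(r)$, then there is an
upper-meridian-pair-preserving one onto $G(r)$ or $G(r')$. If $K(r)$ is
hyperbolic, this follows from (1). If $p=2$, then $G(r)\cong\ZZ^2$ and we can
use the abelianisation.

So suppose that $G(r)=G(1/p)$ with $p=2k\ge4$. Let $N$ be the kernel of the
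composite of $F(a,b)\to G(\tilde r)$ and $\pi\varphi$. By Grushko's theorem
(see \cite{Lyndon-Schupp}), $F(a,b)$ has a basis $\{v,w\}$ whose members map to
generators of the two factors of $\ZZ*\ZZ_k$, respectively. Thus $N$ is the
normal closure of $w^k$, and its image in $\ZZ^2$ is generated by $k[w]$. By
Lemma \ref{lem:kernel}, this image is invariant under the interchange of $[a]$
and $[b]$. So $[w]=\pm([a]+e[b])$ with $e=\pm1$, and (B) shows that $N$ is the
normal closure of $(ab^e)^k$.

Since $u_{\tilde r}\in N$, the homomorphism $F(a,b)\to G(1/p)$ given by
$(a,b)\mapsto(a,b^e)$ sends $u_{\tilde r}$ to a power of the central element
$(ab)^k$. This power is trivial, because $u_{\tilde r}$ is a commutator and
$(ab)^k$ has infinite order in homology. We thus obtain an
upper-meridian-pair-preserving epimorphism $G(\tilde r)\to G(1/p)$.
\end{proof}

\begin{remark}
\label{rem:Whitehead}
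The assumption on the number of components is necessary. The figure-eight knot
exterior is a Dehn filling of the Whitehead link exterior, so there is an
epimorphism $G(3/8)\to G(2/5)$. No such epimorphism sends meridians to
meridians: after killing the squares of the meridians, it would map a dihedral
group of order $16$ onto one of order $10$. By (C), both assertions of Theorem
\ref{thm:epi} fail for this pair.
\end{remark}

\end{document}
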